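\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\tO}{\widetilde O}
\newcommand{\tOmega}{\widetilde\Omega}
\newcommand{\tTheta}{\widetilde\Theta}

\title{The Quantum Query Complexity of Hitting Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  How many quantum queries to a $d$-uniform hypergraph on $n$ vertices does it
  take to decide whether $k$ vertices meet all of its edges? For graphs, Terao
  and Mori answered this question when $k=O(\sqrt n)$ by computing a kernel
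  with Grover search. Their method extends to hypergraphs, where it needs
  $O(\sqrt k\,n^{d/2}+k^d(n/k)^{1/2})$ queries. We determine the complexity for
  every fixed $d$ and all $k\le n/2$, up to polylogarithmic factors. It is
  $\sqrt k\,n^{d/2}+k^d(n/k)^{\alpha_d}$, where $\alpha_2=0$ and
  $\alpha_d=(d-3)/(2d-4)$ for $d\ge3$. For large $k$ this is polynomially less
  than the cost of any kernel that preserves all solutions, and for $d\ge4$ it
  can be polynomially more than the natural guess $\sqrt k\,n^{d/2}+k^d$. The
  algorithm rests on a new container theorem for nearly minimum hitting sets
  and on a way of sharing the cost of learning a container among all sunflower
  cores.
\end{abstract}

\section{Introduction}

A \emph{hitting set} of a hypergraph $H=(V,E)$ is a set of vertices that meets
every edge. Deciding whether there is one of size at most $k$ is the vertex
cover problem when all edges have two vertices. With edges of a fixed size~$d$,
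it covers tasks such as destroying all copies of a fixed pattern by deleting
$k$ vertices. It is also a standard example of \emph{kernelization}: by
collapsing sunflowers, one can shrink every instance to $O(k^d)$
edges~\cite{FG}.

Suppose that $H$ is accessible only through an oracle that tells us whether a
given $d$-set is an edge. A classical algorithm needs $\Omega(n^d)$ queries,
even to find out whether there is an edge at all. A quantum algorithm can search
for the few edges of a kernel and ignore the rest. Terao and Mori~\cite{TM}
introduced this approach. For $d=2$ they proved the bounds
$O(\sqrt k\,n+k^{3/2}\sqrt n)$ and $\Omega(\sqrt k\,n)$, which meet for
$k=O(\sqrt n)$ and leave larger $k$ open. Recent work has narrowed the gap for
graphs, as we discuss below. For $d\ge3$ we know of no earlier study. There,
the method of Terao and Mori leaves a polynomial gap as soon as $k$ is
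polynomially larger than $\sqrt n$.

\paragraph*{Our Contributions.}
We close the gap for all $d$, up to polylogarithmic factors.

\begin{problem}[$d$-\textsc{hitting-set}]\leavevmode
  \begin{description}\itemsep0pt
  \item[Instance:] Numbers $n$ and $k$, and an edge oracle for a $d$-uniform
    hypergraph $H$ on $n$ vertices.
  \item[Question:] Is there a hitting set of $H$ with at most $k$ vertices?
  \end{description}
\end{problem}

Let $Q_d(n,k)$ be the bounded-error quantum query complexity of this problem.
Throughout, $d$ is fixed, $n$ is sufficiently large, and a tilde hides powers
of $\log n$.

\begin{theorem}[Main Theorem]\label{thm-main}
  Let $\alpha_2=0$ and $\alpha_d=\frac{d-3}{2d-4}$ for $d\ge3$. For every
  $d\ge2$ and all $1\le k\le n/2$,
  \[
    Q_d(n,k)=\tTheta\Bigl(\sqrt k\,n^{d/2}+k^d\,(n/k)^{\alpha_d}\Bigr).
  \]
  On yes-instances, the algorithm also returns a minimum hitting set.
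\end{theorem}

\begin{corollary}
  For $d=2$, $3$, and $4$, the complexity is, respectively,
  \[
    \tTheta(\sqrt k\,n+k^2),\qquad
    \tTheta(\sqrt k\,n^{3/2}+k^3),\qquad
    \tTheta(\sqrt k\,n^2+k^{15/4}n^{1/4}).
  \]
\end{corollary}

For $d\le3$ the two terms are the cost of finding $k$ disjoint edges and the
size of a kernel. The theorem shows that this pattern breaks at $d=4$. It also
shows that the usual kernels are the wrong tool for large~$k$: preserving all
hitting sets of size at most $k$ costs $\Omega(k^d(n/k)^{1/2})$ queries
(Example~\ref{ex-full}), whereas $\alpha_d<1/2$. We count queries only and make
no claim about the computation time between them.

The algorithm needs two ideas. The first is that hitting sets of \emph{nearly
minimum} size are predictable. If the minimum is $\tau$, then for every $q\le\tau$
the hitting sets of size at most $\tau+q$ are covered by $2^{\tO(q)}$ vertex
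sets, called containers, of size $\tO(\tau^{d-1}/q^{d-2})$. Once a few edges
through a sunflower core are known, the containers tell us where to look for the
others, and quantum search becomes cheaper.

Containers, however, can be computed only for the part of $H$ that we have seen,
and they help only if this part already has nearly the right optimum. The second
idea breaks this circle. All cores share one weight function on the containers.
A core that resists prediction is abandoned, but it raises the weights of the
containers that remain consistent with it. As a result, no candidate solution
avoids many abandoned cores, and one pass over the cores halves the gap between
the known and the true optimum.

\paragraph*{Related Work.}
For $d=2$, a recent report~\cite[Section~10.33.34]{LAIF} improves on Terao and
Mori by computing the half-integral LP kernel with quantum matching algorithms.
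That kernel has $O(k)$ vertices, so we do not claim the upper bound for $d=2$ as
new. The clique lower bounds of Gilani and Zhou~\cite{GZ} imply
$Q_2(n,k)\ge k^{2-o(1)}$ by complementation. For graphs, our theorem reduces
this loss to a polylogarithmic factor. Our main contribution is the case
$d\ge3$, for both bounds.

Nested sunflower cores are treated level by level in the parallel kernelization
of Bannach and Tantau~\cite{BT}, and our algorithms arrange their cores in
levels as well. For $q=1$, the size of our containers agrees, up to logarithmic
factors, with the $O(k^{d-1})$ vertices of Abu-Khzam's kernel~\cite{AK}. The
kernel of Sheng and Xiao~\cite{SX} has almost linearly many vertices, but it is
computed from the full input and is not a query algorithm.

Hypergraph containers are due to Balogh, Morris, and Samotij~\cite{BMS} and to
Saxton and Thomason~\cite{ST}. Our Lemma~\ref{lem-pin} adapts the hard-core
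argument of Campos and Samotij~\cite{CS}; a similar inequality for sets of
vertices appears in~\cite{CPP}. What we add is the use of near-optimality to
obtain the bound $\tau^{d-1}/q^{d-2}$. Our algorithm uses the halving method of
online learning~\cite{Lit}, which Kothari~\cite{Kot} combined with quantum
search, and Clarkson's reweighting technique~\cite{Cla}. Our lower bound starts
from the hardness of the $s$-sum problem~\cite{BS,ABK}. Selecting a small piece
of the input by a tuple of vertices is an idea familiar from kernel lower
bounds~\cite{DvM}.

\paragraph*{Organization of This Paper.}
Section~\ref{sec-prelim} collects the facts about quantum queries that we cite.
Section~\ref{sec-known} carries the known algorithm over to hypergraphs.
Section~\ref{sec-containers} explains what limits it and proves the container
theorem. Sections~\ref{sec-algorithm} and~\ref{sec-lower} prove the upper and
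the lower bound of Theorem~\ref{thm-main}.

\section{Preliminaries}\label{sec-prelim}

We write $\tau(H)$ for the minimum size of a hitting set of $H$, and
$H'\subseteq H$ if $H'$ has the same vertices as $H$ and a subset of its edges.
We put $r=d-1$ and $[m]=\{1,\dots,m\}$. Logarithms are binary, and constants may
depend on~$d$. A \emph{$p$-random set} contains each vertex independently with
probability~$p$. A family of sets is \emph{down-closed} if it contains all
subsets of its members. By $Q(f)$ we denote the quantum query complexity of a
possibly partial function $f$, with error $1/3$.

Our algorithms are deterministic procedures, made quantum by the following
result.

\begin{fact}[Simulation, \cite{LL}]\label{fact-sim}
  Suppose that a deterministic procedure reads at most $P$ input bits, of which
  at most $G$ are~$1$. Then the list of its queries and answers can be computed
  with bounded error using $O(\sqrt{P(G+1)})$ quantum queries.
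\end{fact}

Since this list is unique, $O(\log(1/\delta))$ repetitions reduce the error
to~$\delta$. For lower bounds we need two more facts.

\begin{fact}[Adversary Bound, \cite{Amb}]\label{fact-adv}
  Let $A\subseteq f^{-1}(0)$ and $B\subseteq f^{-1}(1)$ be nonempty. Suppose
  that every input in $A$ has at least $a$ Hamming neighbors in $B$, and every
  input in $B$ has at least $b$ in $A$. Then $Q(f)=\Omega(\sqrt{ab})$.
\end{fact}

\begin{fact}[Composition, \cite{HLS,Rei,Kim}]\label{fact-comp}
  For possibly partial Boolean functions $f$ and $g$, we have
  $Q(f\circ g)=\Omega(Q(f)\,Q(g))$, where $f\circ g$ feeds independent copies
  of $g$ into $f$.
\end{fact}

For even $u$, let $g_{m,u}$ be the following partial function. Its input
consists of $m$ blocks of $u$ bits, with exactly one $1$ in each block. A fixed
half of the positions in each block is \emph{marked}. The output is the parity
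of the number of $1$s in marked positions. Parity needs $\Omega(m)$
queries~\cite{BBCMW}, and deciding which half of a block holds its $1$ needs
$\Omega(\sqrt u)$ queries~\cite{BBBV,Amb}. Fact~\ref{fact-comp} therefore gives
\begin{equation}\label{eq-g}
  Q(g_{m,u})=\Omega(m\sqrt u).
\end{equation}

\section{The Known Algorithm and Its Extension to Hypergraphs}\label{sec-known}

A \emph{sunflower with core $c$} is a family of edges that contain $c$ and are
pairwise disjoint outside~$c$. If it has $k+1$ edges, then every hitting set of
size at most $k$ meets~$c$. Terao and Mori search for such sunflowers with cores
of size $0$ and $1$. In a hypergraph we continue for $d$ levels.

\begin{theorem}[Sunflower Algorithm]\label{thm-sunflower}
  With $O(\sqrt k\,n^{d/2}+k^d(n/k)^{1/2})$ quantum queries one can find a
  hypergraph $H'\subseteq H$ that has the same hitting sets of size at most $k$
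  as~$H$.
\end{theorem}

\begin{proof}
  We build a family of \emph{cores}, starting with $\emptyset$. For a core $c$
  with $|c|<d$, scan the $d$-sets containing $c$ and greedily collect a
  sunflower with core $c$, stopping at $k+1$ edges. If fewer are found, make
  $c\cup\{v\}$ a core for each $v\notin c$ that lies in a collected edge. Cores
  of size $d$ are queried directly. Let $H'$ consist of all edges found.

  Suppose that a hitting set $X$ of $H'$ with $|X|\le k$ misses an edge $e$ of
  $H$, and let $c$ be a largest core inside~$e$. Then $|c|<d$, as otherwise $e$
  would be in $H'$. Since $X$ misses $c$, the sunflower collected for $c$ has at
  most $k$ edges and is thus maximal. So $e\setminus c$ meets one of its edges,
  and $e$ contains a larger core, a contradiction.

  There are at most $(dk)^j$ cores of size~$j$. By Fact~\ref{fact-sim}, level
  $j<d$ costs $O(k^{j+1/2}n^{(d-j)/2})$ queries, which is largest for $j=0$ or
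  $j=d-1$. Level $d$ costs $O(k^d)$.
\end{proof}

For $k\le\sqrt n$ the first term dominates, and Lemma~\ref{lem-first} will show
that the algorithm is then optimal up to a constant factor.

\section{Containers for Nearly Minimum Hitting Sets}\label{sec-containers}

\paragraph*{The Difficulty: Preserving All Solutions Is Too Expensive.}
On its last searching level, the sunflower algorithm looks for $k$ vertices among
$n$, once for each of about $k^{d-1}$ cores. If all solutions are to be
preserved, this work cannot be avoided.

\begin{example}\label{ex-full}
  Let $k=2h\ge2d$ and $n\ge4k$. Take the complete $d$-uniform hypergraph on a
  set $S$ of $h+r$ vertices. Among the other vertices choose $h$ disjoint blocks
  of even size $u=\Theta(n/k)$. For every $r$-set $T\subseteq S$, let $N(T)$
  contain one vertex from each block, and add the edges $T\cup\{v\}$ for
  $v\in N(T)$. The only hitting set of size at most $k$ that avoids $T$ is
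  $(S\setminus T)\cup N(T)$. Hence the hitting sets of size at most $k$
  determine all sets $N(T)$, and with them the value of $g_{m,u}$ for
  $m=h\binom{h+r}{r}$. By~\eqref{eq-g}, finding a hypergraph with the same
  hitting sets of size at most $k$ takes $\Omega(k^d(n/k)^{1/2})$ queries.
\end{example}

\paragraph*{The Solution: Keep Only the Nearly Minimum Solutions.}
The solutions in the example are wasteful: they pay for all of $N(T)$ where one
vertex of $T$ would do. The next theorem shows that solutions with little waste
have much more structure.

\begin{theorem}[Container Theorem]\label{thm-container}
  Let $H$ be a $d$-uniform hypergraph on $n$ vertices, and let
  $1\le q\le K\le n$ be integers. There is a family $\cC$ of vertex sets such
  that
  \begin{enumerate}\itemsep0pt
  \item every hitting set of size at most $\min\{K,\tau(H)+q\}$ is contained in
    a member of $\cC$,
  \item every member has size $O\bigl((K^{d-1}/q^{d-2})\log^3 n\bigr)$, and
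  \item $\cC$ has at most $2^{O(q\log^3 n)}$ members.
  \end{enumerate}
\end{theorem}

We will describe the container of a hitting set by a few short
\emph{fingerprints}. Each of them fixes a probability distribution, and the
container collects the vertices that are likely to be needed under these
distributions.

\begin{definition}
  Let $\cI$ be a down-closed family of subsets of $V$, let $F\in\cI$, and let
  $0<p\le1/2$. By $R_F$ we denote the random set $F\cup R$, where $R$ is
  $p$-random conditioned on $F\cup R\in\cI$.
\end{definition}

\begin{lemma}[Fingerprints]\label{lem-pin}
  If $V\setminus Y\in\cI$, then there is a set $F\subseteq V\setminus Y$ with
  $|F|\le2rp|Y|$ such that
  \begin{enumerate}\itemsep0pt
  \item[(a)] $\Pr[T\subseteq R_F]\le p^{|T\setminus F|}$ for all
    $T\subseteq V$,
  \item[(b)] $\Pr[T\subseteq R_F]\ge p^{|T\setminus F|}/2$ for all
    $T\subseteq V\setminus Y$ with $|T|\le r$, and
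  \item[(c)] for any $D\le1/(2p)$ distinct $r$-subsets of $V\setminus Y$, the
    set $R_F$ contains at least one of them with probability at least $Dp^r/4$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $\zeta(F)=\Pr[F\cup R\in\cI]$ for an unconditioned $p$-random set $R$.
  Then
  \[
    \Pr[T\subseteq R_F]=p^{|T\setminus F|}\,\zeta(F\cup T)/\zeta(F).
  \]
  As $\cI$ is down-closed, $\zeta$ is non-increasing, and (a) follows.

  Start with $F=\emptyset$. While some $T\subseteq V\setminus Y$ with $|T|\le r$
  has $\zeta(F\cup T)<\zeta(F)/2$, add $T$ to $F$. At all times
  $\zeta(F)\ge\Pr[R\cap Y=\emptyset]=(1-p)^{|Y|}\ge4^{-p|Y|}$. So the process
  stops after at most $2p|Y|$ steps, and then (b) holds.

  For (c), if one of the sets meets $F$, then (b) gives the lower bound
  $p^{r-1}/2\ge Dp^r$. Otherwise the union of any two of them has at least $r+1$
  vertices outside $F$. By (a), (b), and the Bonferroni inequality, the
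  probability is at least $Dp^r/2-\binom D2p^{r+1}\ge Dp^r/4$.
\end{proof}

For the rest of this section, fix $H$, $q$, and $K$. We may assume
$\tau(H)\le K$. Fix a minimum hitting set $S$, and put
\[
  p=\frac q{2K},\qquad L=1+\lceil\log K\rceil .
\]
Let $D_0$ be the largest power of two with $D_0\le1/(2p)$, so that
$1/(4p)<D_0\le K$. We will apply Lemma~\ref{lem-pin} only with $|Y|\le2K$, so all
fingerprints have at most $2rq$ vertices.

Let $X$ be a hitting set with $|X|\le\min\{K,\tau(H)+q\}$. A \emph{private set}
of $z\in X$ is an $r$-set $T$ disjoint from $X$ such that $T\cup\{z\}$ is an
edge. We say that a set is \emph{determined} by some fingerprints if it can be
computed from them and from $H,q,K,S$, without further knowledge of $X$. The
first lemma captures the vertices of $X$ that are needed for many reasons.

\begin{lemma}\label{lem-start}
  One fingerprint determines a set $W_0\supseteq S$ of size $O(K/p^{d-2})$ such
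  that
  \begin{enumerate}\itemsep0pt
  \item[(i)] every edge with at least two vertices in $X$ meets $X\cap W_0$, and
  \item[(ii)] every $z\in X\setminus W_0$ has fewer than $D_0$ private sets.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $\cI$ consist of the sets $R$ that are disjoint from some hitting set of
  size at most $K$, and let $J(R)$ be the lexicographically first such hitting
  set. Apply Lemma~\ref{lem-pin} with $Y=X$, and put
  \[
    W_0=S\cup\bigl\{\,v \bigm| \Pr[v\in J(R_F)]\ge p^{d-2}/(16d)\,\bigr\}.
  \]
  These probabilities sum to at most $K$ over all $v$, which gives the size
  bound.

  If an edge $e$ has at least two vertices in $X$, then by (b) we have
  $e\setminus X\subseteq R_F$ with probability at least $p^{d-2}/2$. In that
  event $J(R_F)$ meets $e\cap X$. So some vertex of $e\cap X$ lies in $J(R_F)$
  with probability at least $p^{d-2}/(2d)$, which proves~(i).

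  If $z$ has at least $D_0$ private sets, then by (c) the set $R_F$ contains one
  of them with probability at least $D_0p^r/4>p^{d-2}/16$. In that event
  $z\in J(R_F)$, which proves~(ii).
\end{proof}

The second lemma captures about half of the remaining vertices. It is the only
place where we use that $X$ is nearly minimum.

\begin{lemma}\label{lem-round}
  Let $W\supseteq W_0$ and $M=|X\setminus W|$. Together with $W$, at most $L$
  fingerprints determine an enlargement of $W$ by $O(L^2K/p^{d-2})$ vertices
  after which $|X\setminus W|\le q+M/2$.
\end{lemma}

\begin{proof}
  We enlarge $W$ together with an auxiliary set $Y$, initially $Y=X$. There is
  one step for each $D=D_0/2,\,D_0/4,\dots,1$, and none if $D_0=1$. Before the
  step for $D$, we maintain the following invariant:
  \begin{equation}
    \text{every $z\in X\setminus W$ has fewer than $2D$ private sets disjoint
    from $Y$.}\tag{$*$}
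  \end{equation}
  It holds initially by Lemma~\ref{lem-start}(ii).

  For $R\subseteq V$, an \emph{$R$-pair} is a pair $(T,v)$ such that $T$ is an
  $r$-subset of $R$, $v\notin W$, and $T\cup\{v\}$ is an edge. The \emph{load}
  of a vertex $u$ in $R$ is the number of $R$-pairs with $u\in T$. Let $a=4rL$,
  and let $\cI$ be the family of sets $R$ in which all loads are at most $aD$.
  This family is down-closed and depends only on $H$, $W$, $a$, and $D$.

  In every $(V\setminus Y)$-pair $(T,v)$, the vertex $v$ lies in $X\setminus W$
  and $T$ is a private set of $v$. By $(*)$ there are at most $2DM$ such pairs.
  Hence at most $2rM/a=M/(2L)$ vertices have load above $aD$ in $V\setminus Y$.
  Add them to $Y$, so that now $V\setminus Y\in\cI$. There are fewer than $L$
  steps, so at all times
  \begin{equation}\label{eq-Y}
    |Y\setminus X|\le M/2 ,
  \end{equation}
  and in particular $|Y|\le2K$. Apply Lemma~\ref{lem-pin} to $\cI$ and $Y$ to
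  obtain $F$.

  Let $N(R)$ be the set of all $v$ that occur in an $R$-pair $(T,v)$. Since
  $S\subseteq W$ is a hitting set, $T$ meets $S$ in every such pair. So
  $|N(R)|\le aD\,|R\cap S|$ for $R\in\cI$, and (a) gives
  \[
    \mathbb E\,|N(R_F)|\le aD\,(|F|+pK)\le3rq\,aD .
  \]
  Add to $W$ all vertices $v$ with $\Pr[v\in N(R_F)]\ge Dp^r/4$. There are at
  most $12rqa/p^r=O(LK/p^{d-2})$ of them. By (c), they include every
  $z\in X\setminus W$ that has at least $D$ private sets disjoint from $Y$. This
  establishes $(*)$ for $D/2$.

  After the last step, every private set of every vertex of $Z=X\setminus W$
  meets $Y$. We claim that $Y\setminus Z$ is a hitting set. An edge with at least
  two vertices in $X$ meets $X\cap W$ by Lemma~\ref{lem-start}(i). If an edge has
  exactly one vertex $z$ in $X$, then either $z\in W$, or the rest of the edge
  is a private set of $z\in Z$ and meets $Y\setminus X$. This proves the claim.
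  By~\eqref{eq-Y} we get $\tau(H)\le|X|-|Z|+M/2$, and so $|Z|\le q+M/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-container}]
  Start with $W_0$ and apply Lemma~\ref{lem-round} $L$ times. Afterwards
  $|X\setminus W|\le2q+K/2^L<2q+1$. Add these at most $2q$ vertices to $W$. The
  result contains $X$ and has size $O(L^3K/p^{d-2})$. It is determined by at
  most $L^2+2$ sets of at most $2rq$ vertices each. So only $(n+1)^{O(qL^2)}$
  different results arise as $X$ varies, and we let $\cC$ be the family of these.
\end{proof}

\section{The Algorithm}\label{sec-algorithm}

We begin with a greedy search for disjoint edges. If we find $k+1$ of them, we
reject. Otherwise their vertices form a hitting set $S_\emptyset$ of size at most
$K=\min\{dk,n\}$. By Fact~\ref{fact-sim}, this costs $O(\sqrt k\,n^{d/2})$
queries.

The rest of the algorithm is a sequence of \emph{passes}. A pass receives a known
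hypergraph $H_0\subseteq H$ and an integer $\Delta\in[K]$ with
\begin{equation}\label{eq-gap}
  \tau(H)\le\tau(H_0)+\Delta ,
\end{equation}
and it returns the hypergraph $H_1$ consisting of $H_0$ and all edges that it
finds. After describing a pass, we prove two things:
\begin{enumerate}\itemsep0pt
\item A pass halves the gap $\Delta$.
\item A pass stays within the query bound of Theorem~\ref{thm-main}.
\end{enumerate}

\paragraph*{Description of a Pass.}
Let $i^*\ge0$ be minimal with $2^{i^*}\Delta\ge K$. For $i<i^*$, put
$q_i=2^i\Delta$, and let $\cC_i$ be the family that Theorem~\ref{thm-container}
gives for $H_0$, $K$, and $q_i$. Put $q_{i^*}=K$, and let $\cC_{i^*}$ consist of
all $K$-subsets of $V$. No queries are needed to compute these families. All of
them are nonempty and satisfy $\log|\cC_i|=O(q_i\log^3n)$.

Every container starts with weight~$1$. The weights in $\cC_0$ will change during
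the pass, and the others will not. Put
\[
  t=\bigl\lceil 2\log(3|\cC_0|)/\Delta\bigr\rceil,\qquad
  b=t+\lceil d\log n\rceil .
\]
Both numbers are $O(\log^3n)$.

As in Section~\ref{sec-known}, we build a family of cores, and we process each
core once, in order of increasing size. The first cores are the sets $\{v\}$ with
$v\in S_\emptyset$. A core of size $d$ is queried directly. A core $c$ with
$|c|<d$ goes through the stages $0,1,\dots,i^*$. Each stage receives a set $A$
and, unless it stops the processing of $c$, hands a set $A'$ to the next stage.
Stage $0$ receives $A=V$. In stage $i$, all containers of $\cC_i$ are
\emph{alive} at first, and the following loop is run.
\begin{enumerate}
\item If no container is alive, declare $c$ \emph{closed} and stop processing it.
\item Let $A'$ be the set of vertices $v$ such that the alive containers holding
  $v$ carry at least a $1/(2d)$ fraction of the alive weight.
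\item Look for an edge $e\supseteq c$ such that $e\setminus c$ meets $A$ but not
  $A'$. To do so, query the eligible $d$-sets one by one until an edge is found,
  never querying a set twice within the stage. If there is no such edge, the
  stage ends and hands on $A'$.
\item Otherwise, all containers disjoint from $e\setminus c$ cease to be alive.
\item If $i=0$ and this was the $b$th edge of the stage, declare $c$
  \emph{abandoned}, multiply the weights of the alive containers by $2^t$, and
  stop processing $c$. Otherwise return to step~1.
\end{enumerate}
If the last stage ends with the set $A'$, we put $S_c=A'\setminus c$ and make
$c\cup\{v\}$ a core for every $v\in S_c$. Closed and abandoned cores create no
new cores.

\begin{lemma}\label{lem-stage}
  Let $U_i$ be the largest size of a container in $\cC_i$.
  \begin{enumerate}\itemsep0pt
  \item[(i)] If stage $i$ hands on $A'$, then $|A'|\le2dU_i$, and
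    $e\setminus c$ meets $A'$ for every edge $e\supseteq c$ of $H$.
  \item[(ii)] Every edge found in a stage reduces the alive weight by more than
    half.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The weighted average size of an alive container is at most $U_i$, which gives
  the bound on $|A'|$. By induction on $i$, the set $e\setminus c$ meets $A$ for
  every edge $e\supseteq c$, and a stage hands on $A'$ only if none of these sets
  misses $A'$. For (ii), each of the at most $d$ vertices of $e\setminus c$ lies
  in less than a $1/(2d)$ fraction of the alive weight.
\end{proof}

\paragraph*{Step 1: A Pass Halves the Gap.}
Many cores may be abandoned, but no single container takes part in many of these
events.

\begin{lemma}\label{lem-abandon}
  For each $C\in\cC_0$, at most $\Delta/2$ cores are abandoned while $C$ is
  alive.
\end{lemma}

\begin{proof}
  When a core is abandoned, the alive containers carry at most a $2^{-b}$
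  fraction of the total weight, by Lemma~\ref{lem-stage}(ii). So the total
  weight grows by a factor of at most $1+2^{t-b}\le1+n^{-d}$. There are at most
  $n^d$ cores of size less than $d$, so the total weight stays below $3|\cC_0|$.
  If $C$ is alive on $y$ such occasions, then $2^{ty}\le3|\cC_0|$, and hence
  $y\le\Delta/2$.
\end{proof}

\begin{lemma}\label{lem-half}
  Every minimum hitting set $X$ of $H_1$ can be extended to a hitting set of $H$
  by adding at most $\Delta/2$ vertices.
\end{lemma}

\begin{proof}
  The set $X$ hits $H_0$, and $|X|\le\tau(H)\le\min\{K,\tau(H_0)+\Delta\}$
  by~\eqref{eq-gap}. So for each $i$ there is a container $C_i\in\cC_i$ with
  $X\subseteq C_i$.

  Consider a core $c$ with $|c|<d$ that is disjoint from $X$. Every edge $e$
  found for $c$ belongs to $H_1$, so $X$ meets $e\setminus c$. Thus $C_i$ stays
  alive throughout stage $i$. It follows that $c$ is not closed, and that if $c$
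  is abandoned, then this happens while $C_0$ is alive. Let $X'$ arise from $X$
  by adding one vertex of each abandoned core disjoint from $X$. By
  Lemma~\ref{lem-abandon}, this adds at most $\Delta/2$ vertices.

  Suppose that $X'$ misses an edge $e$ of $H$. As $e$ meets $S_\emptyset$, it
  contains a core; let $c$ be a largest one. We have $|c|<d$, since otherwise $e$
  would be in $H_1$. The core $c$ is disjoint from $X'$, so it is neither closed
  nor abandoned. By Lemma~\ref{lem-stage}(i), the edge $e$ meets $S_c$ and hence
  contains a larger core, a contradiction.
\end{proof}

\paragraph*{Step 2: A Pass Needs Few Queries.}
Early stages search large sets for few edges, and late stages search small sets
for many edges. The Container Theorem balances the two.

\begin{lemma}\label{lem-cost}
  A pass can be simulated with error at most $1/n$ using
  $\tO(\sqrt K\,n^{d/2}+K^d(n/K)^{\alpha_d})$ quantum queries.
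\end{lemma}

\begin{proof}
  Put $\alpha=\alpha_d$ and $B=n+K^2(n/K)^{2\alpha}$. We first claim that
  $q_iU_i=\tO(B)$ for all $i$. We know that $U_i\le n$ and
  $U_i=\tO(K^{d-1}/q_i^{d-2})$. For $d=2$ this gives $q_iU_i=\tO(K^2)$. For
  $d\ge3$ we take a weighted geometric mean of the two bounds and get
  \[
    q_iU_i=\tO\Bigl(q_i\cdot n^{\frac{d-3}{d-2}}
      \bigl(K^{d-1}/q_i^{d-2}\bigr)^{\frac1{d-2}}\Bigr)
    =\tO\bigl(K^2(n/K)^{2\alpha}\bigr).
  \]

  Consider a core of size $j<d$. Stage $0$ makes at most $n^{d-j}$ queries and
  finds at most $b$ edges. By Lemma~\ref{lem-stage}, a stage $i\ge1$ makes at
  most $2dU_{i-1}n^{d-j-1}$ queries and finds at most
  $1+\log|\cC_i|=\tO(q_{i-1})$ edges. In both cases the product of the two bounds
  is $\tO(Bn^{d-j-1})$. We apply Fact~\ref{fact-sim} to each stage separately.
  There are polynomially many stages in a pass, so reducing the error costs a
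  factor $O(\log n)$. A run that exceeds its query bound because of an earlier
  error is cut off.

  Each core has $O(\log n)$ stages. Since $U_{i^*}=K$, there are at most
  $(2dK)^j$ cores of size $j$. The total cost is therefore
  \[
    \tO\Bigl(K^d+\sum_{j=1}^{d-1}K^j\sqrt{B\,n^{d-j-1}}\Bigr).
  \]
  If $n\le K^2$, the last summand is largest and $B\le2K^2(n/K)^{2\alpha}$, so
  the cost is $\tO(K^d(n/K)^\alpha)$. If $n>K^2$, the first summand is largest
  and $B\le2Kn$. The cost is then $\tO(K^{3/2}n^{(d-1)/2})$, which is
  $\tO(\sqrt K\,n^{d/2})$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm-main}]
  Start with the edges found by the greedy search as $H_0$ and with $\Delta=K$,
  so that~\eqref{eq-gap} holds. By Lemma~\ref{lem-half}, after a pass it holds
  for $H_1$ and $\lfloor\Delta/2\rfloor$. After $O(\log n)$ passes we have run
  one with $\Delta=1$. Every minimum hitting set of its result $H_1$ hits $H$,
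  and it is minimum for $H$ because $H_1\subseteq H$. We accept if its size is at
  most~$k$. Since $K=\Theta(k)$, Lemma~\ref{lem-cost} gives the query bound.
\end{proof}

\section{The Matching Lower Bound}\label{sec-lower}

We treat the two terms of Theorem~\ref{thm-main} separately. A padding argument
lets us use smaller edges and smaller budgets.

\begin{lemma}[Padding]\label{lem-pad}
  Let $k'\le k\le n/2$. Let $H'$ have at most $n/4$ vertices and nonempty edges
  of size at most $d$. Then $\tau(H')\le k'$ can be decided with
  $O(Q_d(n,k))$ quantum queries to the edges of $H'$.
\end{lemma}

\begin{proof}
  Add a set $P$ of $k'+d$ new vertices. Replace each edge $e$ with $|e|<d$ by all
  $d$-sets that extend $e$ by vertices of $P$. A set of at most $k'$ vertices
  misses at least $d$ vertices of $P$, so it hits these edges only if it hits
  $e$. Next add a disjoint complete $d$-uniform hypergraph on $k-k'+d-1$
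  vertices, whose minimum hitting sets have size $k-k'$. We have used at most
  $n/4+k+2d\le n$ vertices, and we leave the others isolated. The result has a
  hitting set of size at most $k$ exactly if $\tau(H')\le k'$. Whether a $d$-set
  is one of its edges depends on at most one potential edge of $H'$.
\end{proof}

\begin{lemma}\label{lem-first}
  For $1\le k\le n/2$ we have $Q_d(n,k)=\Omega(\sqrt k\,n^{d/2})$.
\end{lemma}

\begin{proof}
  We argue as in~\cite{TM}. Let $n'=\lfloor n/4\rfloor$ and
  $k'=\min\{k,\lfloor n'/(2d)\rfloor\}$. On $n'$ vertices, compare the
  hypergraphs that consist of $k'$ disjoint edges with those that consist of
  $k'+1$ disjoint edges. One of the first kind can be extended in
  $\binom{n'-dk'}{d}=\Omega(n^d)$ ways, and one of the second kind can be reduced
  in $k'+1=\Omega(k)$ ways. Now apply Fact~\ref{fact-adv} and
  Lemma~\ref{lem-pad}.
\end{proof}

For the second term we need a function that is hard although it has very short
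certificates, and a way of checking such certificates by a hitting set instance.

\paragraph*{Step 1: A Hard Function With Short Certificates.}
For a large number $N$, let $\gamma=\lceil\log N\rceil$, $s=2\gamma+1$, and
$\beta=s\gamma+4$. The function $f_N$ receives $N$ strings
$x_1,\dots,x_N\in\mathbb F_2^\beta$, and it is $1$ if some $s$ of them, with
distinct indices, sum to zero. The next lemma is a variant of the $s$-sum bounds
of~\cite{BS,ABK}. To cover our exact parameters we include a short proof, which
uses the recording viewpoint of Zhandry~\cite{Zha} and Belovs~\cite{Bel}.

\begin{lemma}\label{lem-xor}
  $Q(f_N)=\Omega(N)$.
\end{lemma}

\begin{proof}
  Suppose that an algorithm makes $T\le N/64$ phase queries. Its state
  $\psi_i(x)$ after $i$ queries is a vector-valued function of the input. Each
  character in its Fourier expansion involves at most $i$ of the strings. For an
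  $s$-set $M\subseteq[N]$, let $\Pi$ delete all characters that involve at least
  $\gamma$ of the strings indexed by $M$. Let $\|\cdot\|$ be the $L^2$-norm for
  uniform $x$, and put $\epsilon_i=\|\psi_i-\Pi\psi_i\|$.

  A random $M$ contains at least $\gamma$ elements of a fixed set of size at most
  $T$ with probability at most $2^s(T/N)^\gamma\le2N^{-4}$. By Parseval's
  identity, $\mathbb E_M\,\epsilon_i^2\le2N^{-4}$. So we can fix an $M$ with
  $\sum_{i=0}^T\epsilon_i=O(1/N)$.

  Let $\|\cdot\|_M$ be the $L^2$-norm for uniform $x$ conditioned on
  $\sum_{j\in M}x_j=0$. Under this condition, all strings but any one from $M$
  are still jointly uniform. Call a function $\varphi$ \emph{low} if each of its
  characters involves at most $\gamma$ strings from $M$. For such a function,
  the squared length of $\varphi(x)$ has only characters that involve at most
  $2\gamma<s$ strings from $M$. Hence $\|\varphi\|_M=\|\varphi\|$.

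  Write $\psi_{i+1}=U\psi_i$, where $U$ consists of one query and an
  input-independent unitary. Then
  \[
    \psi_{i+1}-\Pi\psi_{i+1}=U(\psi_i-\Pi\psi_i)+(U\Pi\psi_i-\Pi\psi_{i+1}).
  \]
  The operator $U$ is unitary for each $x$ and thus preserves both norms. By the
  displayed identity, the last bracket has uniform norm at most
  $\epsilon_i+\epsilon_{i+1}$. It is also low, so the same bound holds for
  $\|\cdot\|_M$. As $\psi_0=\Pi\psi_0$, induction gives
  $\|\psi_T-\Pi\psi_T\|_M=O(1/N)$.

  Let $P$ be the accepting projector. Since $P\Pi\psi_T$ is low, we obtain
  $\|P\psi_T\|_M\le\|P\psi_T\|+O(1/N)$. But a correct algorithm has
  $\|P\psi_T\|_M^2\ge2/3$ and
  $\|P\psi_T\|^2\le1/3+N^s2^{-\beta}\le1/3+1/16$, a contradiction.
\end{proof}

\paragraph*{Step 2: Hitting Sets Can Check Certificates.}
We describe our instances in the following language.

\begin{definition}
  A \emph{system} consists of variables with nonempty finite domains and of the
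  following items.
  \begin{enumerate}\itemsep0pt
  \item \emph{Constraints}, each of which forbids one pair of values for two
    distinct variables.
  \item \emph{Selectors}, which are pairwise disjoint $r$-tuples of distinct
    variables.
  \item \emph{Demands} of the form ``if the $r$ distinct variables
    $y_1,\dots,y_r$ have the values $a_1,\dots,a_r$, then the selector $\sigma$
    has the joint value $b$.''
  \end{enumerate}
  Let $\Lambda$ be the sum of the domain sizes, and let $\Gamma$ be the sum,
  over all selectors, of the number of joint values.
\end{definition}

\begin{lemma}\label{lem-system}
  For every system there are a hypergraph $H'$ with $2\Lambda+\Gamma$ vertices
  and edges of size at most $d$, and a number $k'\le2\Lambda$, such that
  $\tau(H')\le k'$ if and only if the system is satisfiable. The vertices and
  $k'$ depend only on the variables and selectors. Each constraint and each
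  demand contributes its own explicit set of edges.
\end{lemma}

\begin{proof}
  A \emph{literal} is a variable together with one of its values. Create two twin
  vertices for each literal, and a vertex $v_{\sigma,b}$ for each selector
  $\sigma$ and joint value $b$. Consider a list of literals, possibly followed by
  one vertex $v_{\sigma,b}$. It stands for all edges obtained by choosing one
  twin of each literal and adding that vertex, if present. A set hits all these
  edges exactly if it contains that vertex or \emph{covers} one of the literals,
  that is, contains both of its twins. We use the following lists:
  \begin{itemize}\itemsep0pt
  \item any two literals of the same variable;
  \item the two literals of each constraint;
  \item for each $\sigma$ and $b$, the $r$ literals saying $\sigma=b$, followed
    by $v_{\sigma,b}$;
  \item for each demand, the $r$ literals of its premise, followed by the vertex
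    $v_{\sigma,b}$ of its conclusion.
  \end{itemize}
  Let $k'=2(\Lambda-\#\text{variables})+\#\text{selectors}$. Given a satisfying
  assignment, we cover all false literals and take $v_{\sigma,b}$ for the value
  $b$ of each selector $\sigma$. This is a hitting set of size $k'$.

  Conversely, let $X$ be a hitting set with $|X|\le k'$. It covers all but at
  most one literal of each variable. This accounts for
  $2(\Lambda-\#\text{variables})$ vertices and leaves a surplus of at most
  $\#\text{selectors}$. Consider a selector $\sigma$. If all literals of one of
  its variables are covered, this uses two surplus vertices. Otherwise its
  uncovered literals form a joint value $b$, and $X$ must contain
  $v_{\sigma,b}$, which uses one. As selectors are disjoint, the second case
  holds for each of them, and $X$ has no other surplus vertices. So every
  variable has exactly one uncovered literal. These literals form an assignment,
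  and $v_{\sigma,b}\in X$ holds only if it gives $\sigma$ the value $b$. Since
  $X$ is a hitting set, this assignment satisfies all constraints and demands.
\end{proof}

A system can also require that a Boolean circuit of fan-in two accepts, where each
input bit of the circuit is a function of one variable. We use a Boolean variable
for each wire and a variable with domain $\{0,1\}^2$ for the inputs of each gate.
Constraints tie each gate variable to its wires and each input wire to its
variable, and the output wire gets the domain $\{1\}$. This increases $\Lambda$ by
an amount linear in the size of the circuit.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm-main}]
  By Lemma~\ref{lem-first} we may assume $k^d(n/k)^{\alpha_d}\ge\sqrt k\,n^{d/2}$.
  This means $n/k\le k^{(d-1)/(d-2\alpha_d)}$. Since $\alpha_d<1/2$, we get
  $n/k\le k^{1-\eta}$ for a constant $\eta>0$, and in particular $k\ge\sqrt n$.

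  Let $t_0=21(d\lceil\log n\rceil)^3$. For $N\le n^d$, a certificate for
  $f_N=1$ consists of $t=s\beta\le t_0$ input bits. Given $t$ positions and $t$
  claimed values, a circuit of size $\tO(1)$ can check that the positions are
  those of $s$ distinct strings and that the claimed strings sum to zero. We call
  it the \emph{verifier}. Put $h=\lfloor\varepsilon k/t_0\rfloor$ for a
  sufficiently small constant $\varepsilon>0$.

  \emph{The case $d\ge3$.} Let
  \[
    N=\lfloor h^r/t_0\rfloor,\qquad
    \ell=2\bigl\lceil(n/k)^{1/(d-2)}\bigr\rceil,\qquad
    m=\lfloor h/\ell\rfloor .
  \]
  As $\ell\le4k^{1-\eta}\le h$, we have $m\ge h/(2\ell)$. Identify the $N\beta$
  input positions of $f_N$ with the lexicographically first elements of $[h]^r$.
  We reduce from $f_N\circ g_{m,\ell^r}$. Its input has a bit $x_{a,i,b}$ for each
  position $a$ of $f_N$, each $i\in[m]$, and each $b\in[\ell]^r$. For given $a$
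  and $i$, exactly one $b$ has $x_{a,i,b}=1$. We mark those $b$ whose first
  coordinate is even.

  For each $j\in[t]$, our system has $r$ variables with domain $[h]$, which form
  an \emph{address} $w_j\in[h]^r$. It also has $m$ selectors
  $\sigma_{j,1},\dots,\sigma_{j,m}$, whose variables have domain $[\ell]$.
  Whenever $x_{a,i,b}=1$, it has for every $j$ the demand
  \[
    \text{if } w_j=a, \text{ then } \sigma_{j,i}=b .
  \]
  Finally, a circuit of size $O(tm)+\tO(1)$ does the following. For each $j$ it
  computes the parity $\pi_j$ of the number of selectors $\sigma_{j,i}$ whose
  first variable is even. It then runs the verifier on the positions $w_j$ with
  the claimed values $\pi_j$, rejecting addresses that are not positions of
  $f_N$.

  If $w_j=a$ is a position of $f_N$, the demands fix all selectors
  $\sigma_{j,i}$, and $\pi_j$ is the value of the copy of $g_{m,\ell^r}$ at
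  position $a$. So the system is satisfiable exactly if
  $f_N\circ g_{m,\ell^r}=1$. Moreover, for small $\varepsilon$,
  \[
    \Lambda=O(th+tm\ell)+\tO(1)\le k/8
    \quad\text{and}\quad
    \Gamma=tm\ell^r\le t_0h\,\ell^{d-2}\le\varepsilon4^{d-2}n\le n/8 .
  \]
  Lemma~\ref{lem-system} thus yields a hypergraph with at most $n/4$ vertices and
  a budget $k'\le k$. Each of its potential edges depends on at most one bit
  $x_{a,i,b}$. Lemmas~\ref{lem-pad} and~\ref{lem-xor}, Fact~\ref{fact-comp},
  and~\eqref{eq-g} now give
  \[
    Q_d(n,k)=\Omega\bigl(N\,m\,\ell^{r/2}\bigr)
    =\tOmega\bigl(h^d\,\ell^{(d-3)/2}\bigr)
    =\tOmega\bigl(k^d(n/k)^{\alpha_d}\bigr).
  \]

  \emph{The case $d=2$.} Let $N=\lfloor h^2/t_0\rfloor$. We reduce from $f_N$
  itself, whose input bits $x_{a,a'}$ we index by elements of $[h]^2$. For each
  $j\in[t]$, use one variable with domain $[h]\times\{0,1\}$ and one with domain
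  $[h]$. Forbid the pair of values $((a,\pi),a')$ whenever $x_{a,a'}\ne\pi$. Run
  the verifier on the $t$ positions $(a,a')$ and claimed values $\pi$. This
  system is satisfiable exactly if $f_N=1$. It has $\Gamma=0$ and
  $\Lambda\le k/8$, and each potential edge depends on at most one input bit. As
  before, we get $Q_2(n,k)=\Omega(N)=\tOmega(k^2)$.
\end{proof}

\section{Conclusion}

We have determined the quantum query complexity of $d$-\textsc{hitting-set} for
all $d$ and all $k\le n/2$, up to polylogarithmic factors. Both bounds are
governed by the relation $n\approx k^{d-1}/m^{d-2}$. In the algorithm, $m$ is the
scale at which containers become smaller than the vertex set. In the lower bound,
it is the number of selectors that fit into the budget while offering $n$ vertices
to choose from.

Three questions remain. The first is whether the logarithmic factors can be
removed; our bounds agree up to constants only for $k=O(\sqrt n)$. The second is
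whether polynomial time between the queries suffices to output an equivalent
instance within the same query bound, since our algorithm enumerates exponentially
many containers. The third is the complexity of packing $k$ disjoint edges for
$d\ge3$, where we know no substitute for the exchange argument of
Lemma~\ref{lem-round}.

\begin{thebibliography}{99}\itemsep0pt

\bibitem{ABK} S.~Aaronson, S.~Ben-David, and R.~Kothari. Separations in query
complexity using cheat sheets. \emph{STOC}, 2016.

\bibitem{AK} F.~N. Abu-Khzam. A kernelization algorithm for $d$-hitting set.
\emph{J. Comput. Syst. Sci.} 76, 2010.

\bibitem{Amb} A.~Ambainis. Quantum lower bounds by quantum arguments.
\emph{J. Comput. Syst. Sci.} 64, 2002.

\bibitem{BMS} J.~Balogh, R.~Morris, and W.~Samotij. Independent sets in
hypergraphs. \emph{J. Amer. Math. Soc.} 28, 2015.

\bibitem{BT} M.~Bannach and T.~Tantau. Computing hitting set kernels by
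AC$^0$-circuits. arXiv:1801.00716, 2018.

\bibitem{BBCMW} R.~Beals, H.~Buhrman, R.~Cleve, M.~Mosca, and R.~de Wolf. Quantum
lower bounds by polynomials. \emph{J. ACM} 48, 2001.

\bibitem{Bel} A.~Belovs. Tight quantum lower bound for $k$-distinctness.
arXiv:2604.05133, 2026.

\bibitem{BS} A.~Belovs and R.~\v Spalek. Adversary lower bound for the $k$-sum
problem. \emph{ITCS}, 2013.

\bibitem{BBBV} C.~H. Bennett, E.~Bernstein, G.~Brassard, and U.~Vazirani.
Strengths and weaknesses of quantum computing. \emph{SIAM J. Comput.} 26, 1997.

\bibitem{CS} M.~Campos and W.~Samotij. Towards an optimal hypergraph container
lemma. arXiv:2408.06617, 2024.

\bibitem{Cla} K.~L. Clarkson. Las Vegas algorithms for linear and integer
programming when the dimension is small. \emph{J. ACM} 42, 1995.

\bibitem{CPP} Containers meets Park--Pham. Preprint, arXiv:2612.07914, 2026.

\bibitem{DvM} H.~Dell and D.~van Melkebeek. Satisfiability allows no nontrivial
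sparsification unless the polynomial-time hierarchy collapses. \emph{J. ACM} 61,
2014.

\bibitem{FG} J.~Flum and M.~Grohe. \emph{Parameterized Complexity Theory}.
Springer, 2006.

\bibitem{GZ} A.~S. Gilani and X.~Zhou. Superlinear quantum query lower bounds for
subgraph detection. arXiv:2609.40263, 2026.

\bibitem{HLS} P.~H\o yer, T.~Lee, and R.~\v Spalek. Negative weights make
adversaries stronger. \emph{STOC}, 2007.

\bibitem{Kim} S.~Kimmel. Quantum adversary (upper) bound. \emph{Chicago J.
Theor. Comput. Sci.}, 2013.

\bibitem{Kot} R.~Kothari. An optimal quantum algorithm for the oracle
identification problem. \emph{STACS}, 2014.

\bibitem{LL} C.~Y.-Y. Lin and H.-H. Lin. Upper bounds on quantum query complexity
inspired by the Elitzur--Vaidman bomb tester. \emph{Theory Comput.} 12, 2016.

\bibitem{Lit} N.~Littlestone. Learning quickly when irrelevant attributes abound:
a new linear-threshold algorithm. \emph{Machine Learning} 2, 1988.

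\bibitem{Rei} B.~W. Reichardt. Reflections for quantum query algorithms.
\emph{SODA}, 2011.

\bibitem{ST} D.~Saxton and A.~Thomason. Hypergraph containers. \emph{Invent.
Math.} 201, 2015.

\bibitem{LAIF} S.~Senge. LAIF: Autoresearch for the rest of us. A framework for
open computational problems, with its results of October and November 2026.
arXiv:2612.01141, 2026.

\bibitem{SX} Z.~Sheng and M.~Xiao. A near-linear element-kernel for $d$-hitting
set. arXiv:2609.06512, 2026.

\bibitem{TM} T.~Terao and R.~Mori. Parameterized quantum query algorithms for
graph problems. arXiv:2408.03864, 2024.

\bibitem{Zha} M.~Zhandry. How to record quantum queries, and applications to
quantum indifferentiability. \emph{CRYPTO}, 2019.

\end{thebibliography}

\end{document}
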